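\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathit{val}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\fA}{f_{\mathcal{A}}}

\title{A short proof for deterministic dynamic indexing in compressed space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Nishimoto, I, Inenaga, Bannai and Takeda showed that a text of length
$N \le M$ with $z$ LZ77 factors has a deterministic index of
$O(z \log N \log^* M)$ words that supports pattern searches and the insertion
and deletion of substrings. We give a simpler proof of their theorem, with the
same bounds. We parse the text by a single rule, in which runs are the color
zero of deterministic coin tossing. A short induction then shows that equal
substrings are parsed alike, except for their first and last $O(\log^* M)$
nodes on each level. The space bound, string comparison, updates and searches
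all follow by counting these nodes. The common sequences on which the original
proof rests are not needed.
\end{abstract}

\section{Introduction}

\subsection{Dynamic compressed index}

A \emph{dynamic compressed index} stores a text in little space, lists the
occurrences of a query pattern, and allows substrings to be inserted and
deleted anywhere. The first such index, due to Hon et al.~\cite{Hon}, has size
bounded by the empirical entropy of the text. Nishimoto et
al.~\cite{NIIBT15,NIIBT20} obtained a size bounded by the Lempel--Ziv
factorization, which is much smaller on repetitive texts. We reprove their main
result.

\begin{theorem}[{\cite[Theorem~1]{NIIBT15}}]\label{thm:main}
Let a dynamic text have length at most $M$ at all times. Let $T$ be the current
text, $N=|T|$, and $z$ the size of the LZ77 factorization of $T$ without
self-references. There is a deterministic index of $O(w)$ space, where
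$w=O(\min\{z\log N\log^* M,\,N\})$, that reports the $\occ$ occurrences of a
pattern $P$ in time
\[
O\bigl(|P|\fA+\log w\log|P|\log^* M\,(\log N+\log|P|\log^* M)+\occ\log N\bigr),
\]
and inserts or deletes a substring of length $y$ in amortized time
\[
O\bigl((y+\log N\log^* M)\log w\log N\log^* M\bigr).
\]
Here $\fA=O\bigl(\min\bigl\{\frac{\log\log M\log\log w}{\log\log\log M},
\sqrt{\frac{\log w}{\log\log w}}\bigr\}\bigr)$.
\end{theorem}

The original proof encodes the text by alternating levels of run-length
compression and levels of locally consistent parsing. A double recursion that
trims both kinds of level defines the \emph{common sequence} of a string. One
shows that this sequence appears at every occurrence of the string, bounds its
size and the number of its ancestors, and extracts it from the grammar. An
update rebuilds the encoding over a concatenation of common sequences, and the
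space bound is obtained by replaying the LZ77 factorization as a series of
updates.

Two observations replace this machinery.
\begin{enumerate}
\item Runs need no levels of their own. Give color $0$ to every symbol that
equals its successor, apply coin tossing to the others, and cut before local
minima. Then no run is ever cut, and every block has at least two symbols and
$O(1)$ runs (Lemma~\ref{lem:cut}).
\item Suppose that the rule looks $\lambda$ symbols to each side. A margin of
$\lambda$ nodes on one level is a margin of at least $2\lambda$ nodes on the
level below, which pays for both the rule and the induction hypothesis. So a
node with $\lambda$ neighbors on each side within a substring reappears in every
occurrence of that substring (Lemma~\ref{lem:twin}).
\end{enumerate}
Nothing is trimmed, and no canonical representation of a substring is defined or
computed. We take as known only three general-purpose data structures, which
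the original proof also uses and none of which concerns strings
(Section~\ref{sec:tools}).

\subsubsection{Related work.}
We keep the design of~\cite{NIIBT15}: a locally consistent grammar, a grid of
its rules, and a few range queries for each pattern. The grid goes back to
K\"arkk\"ainen and Ukkonen~\cite{KU} and to Claude and Navarro~\cite{CN}. Its
treatment of runs, the restriction to few splits of the pattern, and the greedy
comparison of two parse trees are from~\cite{NIIBT15}. Deterministic coin
tossing is due to Cole and Vishkin~\cite{CV}. It was applied to strings by
Mehlhorn et al.~\cite{MSU} and by Sahinalp and Vishkin~\cite{SV}, and sped up
with a table by Alstrup et al.~\cite{ABR}. Edit-sensitive parsing~\cite{CM} also
has one kind of level, but it treats repetitive regions as a separate case and
cuts them into pieces. Reserved colors appear in~\cite{KK,Kos}, where they serve
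to exclude long symbols from coin tossing.

Closest to our analysis is that of Christiansen et al.~\cite{CEKNP}, for a
static index with a randomized parsing that makes two passes per round. They too
argue that equal substrings differ only in a few boundaries near their ends, and
they derive from this both the grammar size and the splits of a pattern.
Kosolobov~\cite{Kos}, again for a static index, uses a consistency lemma whose
margins are measured in characters, together with a separate sparsity lemma.
Nishimoto and Tabei~\cite{NT} recently gave a dynamic index with optimal space in
terms of substring complexity. It is randomized, so it does not imply
Theorem~\ref{thm:main}, and it relies on popped sequences~\cite{I}, the analogue
of common sequences for recompression. Our contribution is the rule of
Lemma~\ref{lem:cut} and the derivation of the whole deterministic, dynamic
theorem from Lemma~\ref{lem:twin}.

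\section{Preliminaries}

\subsection{Strings}

We work on a word RAM with words of $\Theta(\log M)$ bits, and a character is an
integer that fits in a word. Space is counted in words and refers to the index
between operations. Logarithms in asymptotic bounds are taken to be at least $1$.
In the cost of an update, $N$ and $w$ are the larger of their values before and
after it.

A \emph{fragment} is a substring at a specified position. A \emph{run} is a
maximal stretch of equal symbols. A \emph{gap} is the place between two
neighboring symbols, and gap $p$ follows the $p$-th symbol.

\subsubsection{Lempel--Ziv 77 factorization.}
The LZ77 factorization without self-references~\cite{LZ} writes
$T=f_1\cdots f_z$. Each $f_i$ is the longest prefix of $f_i\cdots f_z$ that occurs
in $f_1\cdots f_{i-1}$, or a single character if that prefix is empty. We use only
that every factor of length at least two has an earlier occurrence.

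\subsubsection{Locally consistent parsing.}
The following rule applies to all sequences, whether or not they contain equal
neighbors.

\begin{lemma}\label{lem:cut}
There are an integer $\lambda=O(\log^* M)$ and a rule that cuts every sequence
$s_1\cdots s_n$ over $[1..6M]$ with $n\ge2$ into blocks, such that:
\begin{enumerate}
\item[(a)] no cut separates equal neighbors, and every block has at least two
symbols and at most $18$ runs;
\item[(b)] whether a gap is a cut does not change if we discard all but the
$\lambda$ nearest symbols on each side of it;
\item[(c)] the cuts can be computed in $O(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Call position $i$ \emph{flat} if $i=n$ or $s_i=s_{i+1}$. Flat positions have color
$c_i=0$ throughout. The other positions start with $c_i=s_i$, so that
\begin{equation}\label{eq:proper}
c_i>0 \quad\text{and}\quad c_i\ne c_{i+1}\qquad\text{whenever $i$ is not flat.}
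\end{equation}
In one \emph{round}, all non-flat positions $i$ simultaneously take the color
$1+2j+b$, where $j\ge 0$ is the lowest bit position in which $c_i$ and $c_{i+1}$
differ and $b$ is that bit of $c_i$. This preserves~\eqref{eq:proper}. Indeed, if
$i+1$ is flat, its color stays $0$. Otherwise, equal new colors at $i$ and $i+1$
would mean that $c_i$ and $c_{i+1}$ agree in bit $j$. A round turns colors at most
$K$ into colors at most $2\lfloor\log_2K\rfloor+2$. So we can fix
$r=\log^*M+O(1)$, $r\ge 2$, such that all colors are at most $8$ after $r$ rounds.
With these final colors,
\[
\text{gap $i$ is a cut}\iff 2\le i\le n-2 \ \text{ and }\ c_i>c_{i+1}\le c_{i+2}.
\]

(a) If $s_i=s_{i+1}$, then $c_i=0$ and gap $i$ is not a cut. Gaps $i$ and $i+1$ are
never both cuts, and gaps $1$ and $n-1$ are not cuts, so every block has at least
two symbols. If positions $i,i+1,i+2$ lie in one block, $i\ge2$ and $c_i>c_{i+1}$,
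then $c_{i+1}>c_{i+2}$. Thus, apart from position $1$, the colors of a block first
weakly increase and then strictly decrease. By~\eqref{eq:proper}, each of the
eight positive colors occurs at most once in each of these two parts. A block
therefore has at most $17$ non-flat positions, and at most $18$ runs.

(b) The final colors $c_i,c_{i+1},c_{i+2}$ depend only on the part of $s$ in
positions $i,\dots,i+r+3$. The condition $2\le i\le n-2$ says that the gap has two
symbols on each side. So $\lambda=r+3$ suffices.

(c) We use a table, as in~\cite{ABR}. Perform two rounds directly; the lowest
differing bit is found in constant time~\cite{FW}. Each color now has
$O(\log\log\log M)$ bits. Flat positions are recognized by their color, so the
final color at $i$ is a function of the present $c_i,\dots,c_{i+r-2}$, padded with
zeros beyond $n$. This window has $o(\log\log M)$ bits. Hence the table of the
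function has $o(\log M)$ bits and fits in $O(1)$ words. It is computed once, in
$o(\log M)$ time. Sliding the window from right to left gives each final color in
constant time.
\qed
\end{proof}

\subsection{Standard data structures}\label{sec:tools}

Besides balanced search trees we use the following. Each is deterministic and
stores $n$ items in $O(n)$ space.
\begin{description}
\item[Dictionary~\cite{BF,AT}.] Keys of $O(\log M)$ bits can be searched,
inserted and deleted in
$O\bigl(\min\bigl\{\frac{\log\log M\log\log n}{\log\log\log M},
\sqrt{\frac{\log n}{\log\log n}}\bigr\}\bigr)$ time. For $n=O(w)$ this is $\fA$.
\item[Order maintenance~\cite{DS}.] In a list, we can insert an element next to a
given one, delete an element, and tell which of two elements comes first, each in
$O(1)$ time.
\item[Range reporting~\cite{Ble}.] Points in the plane whose coordinates can be
compared in $O(1)$ time can be inserted and deleted in $O(\log n)$ amortized time.
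The $k$ points in an axis-parallel rectangle can be listed in
$O(\log n+k\log n/\log\log n)$ time.
\end{description}

\section{Signature encoding}

The \emph{encoding} of a nonempty string $S$ is a tree whose nodes are labeled by
integers called \emph{signatures}. Level $0$ has one node for each character.
While level $k$ has more than one node, we cut its sequence of signatures by
Lemma~\ref{lem:cut} and give each block a parent on level $k+1$.

The \emph{body} of a node is its character on level $0$, and otherwise the
run-length encoded sequence $A_1^{e_1}\cdots A_t^{e_t}$ of the signatures of its
children. As $t\le18$, a body fits in $O(1)$ words. A dictionary assigns distinct
integers in $[1..4M]$ to some bodies, and the signature of a node is the integer
assigned to its body. When we encode a text, missing bodies are added to the
dictionary. When we encode a pattern, a node with a missing body instead gets a
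temporary signature in $[4M+1..6M]$ that no other node has. An encoding is
\emph{registered} if all its bodies are in the dictionary.

A signature $X$ determines the level of its nodes, their subtree, and the string
$\val(X)$ that they span. By Lemma~\ref{lem:cut}(a), a node on level $k$ spans at
least $2^k$ characters. So there are at most $1+\log_2|S|$ levels and fewer than
$2|S|$ nodes, and a pattern $P$ with $|P|\le N$ is encoded in $O(|P|\fA)$ time.

The tree of $T$ is not stored explicitly. Between operations, the dictionary
holds exactly the signatures that occur in this tree, and $w$ denotes their
number. For each signature $X$ we store its level, $|\val(X)|$, and its body with
pointers to the signatures in it. We also store a doubly linked \emph{parent
list}, with one entry for each run of $X$ in a body. All this takes $O(w)$ space.
The child that covers a given position is found in $O(1)$ time. Hence a
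\emph{descent} from the root finds the node of a given level at a given position
in $O(\log N)$ time.

\subsection{Properties of signature encodings}

\subsubsection{Twins.}
Let $F$ be a fragment of an encoded string. On each level, consider the nodes
whose spans are contained in $F$. The first $\lambda$ and the last $\lambda$ of
them are \emph{outer in $F$}, and the rest are \emph{inner in $F$}. In total, at
most $2\lambda(1+\log_2|F|)$ nodes are outer in $F$. If $F'$ is a fragment equal to
$F$, then nodes in $F$ and $F'$ are \emph{twins} when they have the same signature
and the same offset in their fragments.

\begin{lemma}\label{lem:twin}
Let $F$ and $F'$ be equal fragments of two encoded strings, possibly the same
one, and let at least one of the encodings be registered. Every node that is
inner in $F$ has a twin in $F'$, and its children are inner in $F$.
\end{lemma}

\begin{proof}
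We use induction on the level. Every character of $F$ is in the dictionary, which
settles level $0$. Let $u$ be an inner node on level $k+1$. The $\lambda$ nodes on
either side of $u$ lie in $F$ and have at least $2\lambda$ children. Hence the
children of $u$, and the $\lambda$ nodes of level $k$ on either side of them, are
all inner. By induction they have twins, and these are consecutive on level $k$.
By Lemma~\ref{lem:cut}(b), the twins of the children of $u$ form a block. Its
parent has the same body as $u$. That body is in the dictionary, because one
encoding is registered, so this parent is a twin of $u$.
\qed
\end{proof}

We say that a node \emph{crosses} a gap if it spans the characters on both sides
of the gap. At most one node on each level crosses a given gap.

\subsubsection{Space requirement.}

\begin{lemma}\label{lem:size}
For a nonempty text, $w\le\min\{(2\lambda+1)\,z\,(1+\log_2N),\ 2N\}$.
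\end{lemma}

\begin{proof}
The tree has fewer than $2N$ nodes. The leftmost node with a given signature is
not inner in any LZ77 factor, since it would then have a twin in an earlier
occurrence of the factor. So it is outer in some factor, or it crosses a gap
between two factors. Each level has at most $2\lambda z+z$ such nodes.
\qed
\end{proof}

\subsubsection{Longest common extensions.}
In the next lemma a fragment is given as a signature $X$ and an interval of
$\val(X)$. The choice of a node labeled $X$ is immaterial.

\begin{lemma}\label{lem:lce}
Let $F'$ be a fragment of $T$, and let $F$ be a fragment of $T$ or of an encoded
pattern of length at most $N$. The length $\ell$ of their longest common prefix,
and their lexicographic order, can be found in $O(\log N+\lambda\log\ell)$ time.
The same holds for the reversed fragments.
\end{lemma}

\begin{proof}
For each fragment we keep a stack of nodes that tile its unread part, with the
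leftmost node on top. Consecutive siblings with the same signature form one
entry. Initially the stack holds the maximal nodes contained in the fragment.
Two descents find them, and they form $O(\log N)$ entries. While neither stack is
empty, we do the following.
\begin{enumerate}
\item If the top nodes have the same signature, remove from both top entries as
many nodes as the smaller entry has.
\item Otherwise, if both are leaves, stop. This is the first mismatch.
\item Otherwise \emph{open} the top node of higher level (either one on a tie),
that is, replace it by its children.
\end{enumerate}
Step~1 exhausts an entry and step~3 creates $O(1)$ entries. So the time is
$O(\log N)$ plus a constant for each opened node.

Let $G$ and $G'$ be the prefixes of length $\ell$ of the two fragments. We claim
that twins in $G$ and $G'$ are never opened. Suppose that $u$ is the first of two
twins $u,u'$ to be opened. At that moment $u'$ is unopened and starts where the
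unread part of its fragment starts. So the top of the other stack is $u'$ or an
ancestor of $u'$. Its level is at most that of $u$, so it is $u'$. But then step~1
applies, a contradiction.

An opened node starts at one of the first $\ell+1$ positions of its fragment.
Either it covers position $\ell+1$, as $O(\log N)$ nodes do, or it lies in $G$ or
$G'$. In the latter case it is outer there, by the claim and
Lemma~\ref{lem:twin}, and there are $O(\lambda\log\ell)$ such nodes. The argument
for reversed fragments is symmetric.
\qed
\end{proof}

\subsubsection{Update.}

\begin{lemma}\label{lem:update}
Inserting or deleting a substring of length $y$ adds and removes
$O(y+\lambda\log N)$ signatures. The encoding can be updated in
$O((y+\lambda\log N)\,\lambda\log N)$ time.
\end{lemma}

\begin{proof}
Let the text change from $T=LDR$ to $T'=LYR$, where $|D|+|Y|=y$. We simulate
encoding $T'$ from scratch. Nothing is removed from the dictionary until the end,
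so the old encoding stays registered. By Lemma~\ref{lem:twin}, for $F\in\{L,R\}$
every old node that is inner in $F$ has a twin in the copy of $F$ in $T'$. Call
these twins \emph{inherited}, and the other nodes of $T'$ \emph{fresh}. Only the
fresh nodes have to be built. We list them level by level, in text order, with
their positions and signatures, until one of them spans $T'$. On level $0$ they
are the characters of $Y$ and at most $4\lambda$ others.

Suppose that we have the list for level $k$. Children of inherited nodes are
inherited. So the children of the fresh nodes of level $k+1$ are the nodes in the
list, together with the inherited nodes of level $k$ that have a fresh parent.
The latter are the twins of those inner nodes of $F\in\{L,R\}$ whose old parent is
not inner in $F$. Such a parent is outer in $F$ or crosses an end of $F$, so there
are at most $2\lambda+2$ of them for each $F$. With $O(\lambda)$ descents in the
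old tree we find these parents and determine which of their children are inner.
By Lemma~\ref{lem:cut}(a), these children form $O(\lambda)$ groups of equal
neighbors. We add the twins of each group to the list as a single entry.

Now every maximal contiguous stretch of the list is a union of blocks, and no cut
falls inside an entry. We test each gap between adjacent entries by reading up to
$\lambda$ nodes of level $k$ on each side and applying Lemma~\ref{lem:cut}(b,c).
Each of these nodes is found in $O(\log N)$ time: by binary search in the list or,
failing that, by a descent in the old tree, since it is then inherited. This gives
the blocks, and the dictionary gives their signatures. A missing body receives the
smallest unused positive integer, which we find in $O(\log w)$ time in a balanced
tree of the used ones with subtree sizes. That integer is at most $4M$, as the two
encodings have fewer than $4M$ nodes. Since $w\le2N$, the level costs
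$O(\lambda\log N)$ time per entry.

Let $n_k$ be the number of fresh nodes on level $k$. A fresh node on level $k+1$
has at least two fresh children or contains one of the $O(\lambda)$ groups. Thus
$n_{k+1}\le n_k/2+O(\lambda)$. All the lists together therefore have
$O(y+\lambda\log N)$ entries, which bounds both the time and the number of added
signatures.

Finally, starting from the old root, we repeatedly delete a signature that has an
empty parent list and is not the new root, and remove its entries from the parent
lists of its children. This leaves exactly the signatures of $T'$, and costs
$O(\log w)$ time per deletion. A deleted signature labels an old node that is
inner in neither $L$ nor $R$. Such a node lies in $D$, is outer in $L$ or $R$, or
crosses an end of $D$. There are at most $2|D|+O(\lambda\log N)$ such nodes.
\qed
\end{proof}

\section{Dynamic Compressed Index}

\subsection{Static Index for Signature Encoding}

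Let $X$ be a signature of $T$ with body $A_1^{e_1}\cdots A_t^{e_t}$. We give $X$ the
following $O(1)$ \emph{joints}. Each joint is a pair of adjacent fragments of
$\val(X)$, its \emph{left string} and its \emph{right string}.
\begin{enumerate}
\item[(i)] For each $j<t$, the pair $\val(A_j)^{e_j}$ and
$\val(A_{j+1})^{e_{j+1}}\cdots\val(A_t)^{e_t}$.
\item[(ii)] For each $j$ with $e_j\ge2$, the pair $\val(A_j)$ and
$\val(A_j)^{e_j-1}$.
\end{enumerate}
Let $P$ be a pattern of length $m$, where $2\le m\le N$. A joint \emph{matches at}
$p\in[1..m-1]$ if $P[1..p]$ is a suffix of its left string and $P[p+1..m]$ is a
prefix of its right string.

A match of type~(i) yields one occurrence of $P$ in $\val(X)$, which starts in the
$j$-th run and extends beyond it. A match of type~(ii) yields an occurrence that
starts in the first copy of $A_j$, extends beyond that copy, and stays within the
run. It also yields the shifts of this occurrence by multiples of $|\val(A_j)|$
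that stay within the run. Conversely, an occurrence in $\val(X)$ that is not
contained in one child either leaves the run in which it starts or stays within
it. So it is yielded by exactly one match.

Now take an occurrence of $P$ in $T$, and let $v$ be the lowest node that contains
it. By the above, it corresponds to exactly one match of a joint of the signature
of $v$. We call the value $p$ of this match the \emph{split} of the occurrence.
Gap $p$ of the occurrence lies between two children of $v$. In type~(i) these have
different signatures. In type~(ii) it is the first gap of the occurrence that lies
between children of $v$.

Encode $P$, and call its nodes inner or outer with respect to the whole of $P$.
Let $C$ be the set of gaps of $P$ that are an end of an outer node, or that
separate two runs in the body of an outer node. Then $|C|=O(\lambda\log m)$.

\begin{lemma}\label{lem:split}
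The split of every occurrence of $P$ in $T$ belongs to $C$.
\end{lemma}

\begin{proof}
Let $p$ and $v$ be as above. The nodes of $T$ that cross gap $p$ of the occurrence
are $v$ and its ancestors, and all of them contain the occurrence. Let $u$ be the
lowest node of $P$ that crosses gap $p$. If $u$ were inner, its twin would cross
the gap without containing the occurrence. So $u$ is outer.

Let $a$ and $b$ be the children of $u$ that meet at $p$. If their signatures
differ, or if one of them is outer, then $p\in C$. Otherwise their twins are equal
neighbors in $T$. These are siblings by Lemma~\ref{lem:cut}(a), so they are
children of $v$, and the match has type~(ii). But $a$ is inner, so the left end of
its twin is an earlier gap of the occurrence between children of $v$. This is a
contradiction.
\qed
\end{proof}

We keep the joints in two balanced search trees, one sorted lexicographically by
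reversed left strings and the other by right strings, with ties in arbitrary
order. Each order is also kept in an order-maintenance list. A joint is then a
point whose coordinates are its elements in the two lists. We store these $O(w)$
points in the range reporting structure.

\begin{lemma}\label{lem:search}
With these structures, all occurrences of a pattern $P$ of length $m\ge1$ are
reported in
$O(m\fA+\lambda\log m\log w\,(\log N+\lambda\log m)+\occ\log N)$ time.
\end{lemma}

\begin{proof}
We first show how to list the positions of all nodes with a given signature $X$.
Follow the parent lists upward from $X$, branching over all entries and over the
copies within each run, and add up the offsets. Every stored signature occurs in
the tree, so every branch reaches the root within $\log_2N$ steps. The branches
correspond bijectively to the nodes labeled $X$. This costs $O(\log N)$ time per
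node, and after one dictionary search it settles the case $m=1$. If $m>N$, there is
nothing to report.

For $2\le m\le N$, encode $P$ and read off $C$ in $O(m\fA)$ time. Fix $p\in C$. The
joints whose left string ends with $P[1..p]$ form an interval of the first order.
Those whose right string begins with $P[p+1..m]$ form an interval of the second.
We find both intervals with $O(\log w)$ comparisons, each of which takes
$O(\log N+\lambda\log m)$ time by Lemma~\ref{lem:lce}. One range query then lists
the joints that match at $p$, in $O(\log w)$ time plus $O(\log w)=O(\log N)$ time
per match.

For each match, we combine the occurrences that it yields in $\val(X)$ with the
positions of the nodes labeled $X$. Every match produces at least one occurrence
in $T$. No occurrence is produced twice, since an occurrence determines its lowest
containing node and its match. None is missed, by Lemma~\ref{lem:split}. Summing
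over the $O(\lambda\log m)$ elements of $C$ gives the bound.
\qed
\end{proof}

\subsection{Dynamic Index for Signature Encoding}

\begin{proof}[of Theorem~\ref{thm:main}]
The index consists of the encoding of $T$ and the structures on its joints. As
$\lambda=O(\log^*M)$, Lemma~\ref{lem:size} gives the space bound and
Lemma~\ref{lem:search} gives the search time.

For an insertion or deletion, we update the encoding by Lemma~\ref{lem:update}. A
joint depends only on its signature, so $O(y+\lambda\log N)$ joints disappear or
appear and the others are unchanged. We first delete the joints of the removed
signatures, which we reach through stored pointers. Then we insert the joints of
the added signatures. All strings to be compared are now fragments of the new text.
By Lemma~\ref{lem:lce}, a joint is placed in the two search trees in
$O(\log w\cdot\lambda\log N)$ time. It enters each list directly after its
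predecessor in the corresponding tree, or at the front if it has none, and it
enters the range reporting structure in $O(\log w)$ amortized time.

Deleted joints leave the search trees and the point set at once. We leave them in
the two lists, so that their coordinates remain comparable, until they are the
majority there. Then we rebuild the lists and the range reporting structure. This
keeps the space $O(w)$ and adds $O(\log w)$ amortized time per inserted or deleted
joint. The update therefore takes
$O((y+\lambda\log N)\log w\cdot\lambda\log N)$ amortized time.
\qed
\end{proof}

\begin{remark}
The later version~\cite{NIIBT20} of the theorem also inserts a string $Y$ that is
given as a fragment of $T$, in $O(\log w\,(\log N\log^*M)^2)$ amortized time. This
follows as well. In the proof of Lemma~\ref{lem:update}, let $F$ range over $L$, $Y$
and $R$. Then level $0$ has at most $6\lambda$ fresh nodes and $D$ is empty, so the
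term $y$ disappears from every bound.
\end{remark}

\end{document}
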